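\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbf F}
\newcommand{\LL}{\mathrm L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inv}{^{-1}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\eps}{\varepsilon}
\newcommand{\defin}[1]{\textbf{\textit{#1}}}
\def\pmp{p.m.p.\@}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
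\newtheorem{ex}[thm]{Example}
\newtheorem{qu}[thm]{Question}
\newtheorem*{convention}{Convention}

\title{A necessary and sufficient condition for the rigidity of isometric orbit equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joseph proved that isometric orbit equivalence of free probability-measure preserving (\pmp) actions implies virtual conjugacy when the Cayley graph has only countably many automorphisms. We determine exactly when this implication holds: the automorphism group of the Cayley graph must have a compact open normal subgroup which meets the acting groups trivially. For torsion-free groups this is equivalent to Joseph's hypothesis, which is therefore necessary. In general it is strictly weaker.

A group which fails the condition has infinitely many weakly mixing free actions that are pairwise isometric orbit equivalent and pairwise not virtually conjugate. We also characterize the Cayley graphs for which mixing actions are rigid, and we give a general criterion under which mixing is not an invariant.
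\end{abstract}

\noindent\textbf{MSC:} 37A20, 37A15, 22D40, 22F10.\\
\textbf{Keywords:} Graphings, Cayley graphs, orbit equivalence, totally disconnected locally compact groups, Gaussian actions.

\tableofcontents

\section{Introduction}

This article determines the Cayley graphs for which a free \pmp{} action can be recovered from its unlabelled graphing. Let $\Gamma$ be a group with a \defin{finite generating system} $S_\Gamma$, meaning a finite symmetric generating set without the identity. The \defin{graphing} of a \pmp{} action $\Gamma\acts(X,\mu)$ is the graph on $X$ in which $x$ is joined to $sx$ for all $s\in S_\Gamma$. The following notion is due to Joseph \cite{Jos}.

\begin{df}
Two \pmp{} actions $\Gamma\acts(X,\mu)$ and $\Lambda\acts(Y,\nu)$ are \defin{isometric orbit equivalent} if, after invariant null sets are discarded, some \pmp{} isomorphism $\Phi:X\to Y$ is an isomorphism of their graphings.
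\end{df}

\begin{convention}
The groups $\Gamma$ and $\Lambda$ are infinite and come with fixed finite generating systems. Actions are \pmp{} actions on standard probability spaces, and free means essentially free. A measurable isomorphism between two actions is allowed to involve an isomorphism between the acting groups.
\end{convention}

Two actions $\Gamma\acts X$ and $\Lambda\acts Y$ are \defin{virtually measurably isomorphic} if there are finite index subgroups $\Gamma_0\leq\Gamma$, $\Lambda_0\leq\Lambda$ with invariant sets $X_0\subseteq X$, $Y_0\subseteq Y$ of positive measure, such that $\Gamma_0\acts X_0$ and $\Lambda_0\acts Y_0$ are measurably isomorphic for the normalized measures. An action is \defin{totally ergodic} if every finite index subgroup acts ergodically.

Let $\Iso(\Gamma)$ be the automorphism group of the Cayley graph $(\Gamma,S_\Gamma)$. It is a locally compact group containing $\Gamma$, and it also contains any group $\Lambda$ with an isometric Cayley graph. Joseph's rigidity theorem \cite[Thm.~4.1]{Jos} says that if $\Iso(\Gamma)$ is countable, then isometric orbit equivalent free actions of $\Gamma$ and $\Lambda$ are virtually measurably isomorphic, and measurably isomorphic if one of them is totally ergodic. He also showed that this fails for free groups. Our main result replaces countability by the optimal hypothesis.

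\begin{thm}[see Sections \ref{sec.rigidity} and \ref{sec.proofs}]\label{thm.A}
Assume that the Cayley graphs of $\Gamma$ and $\Lambda$ are isometric. The following are equivalent.
\begin{enumerate}[(i)]
\item Any two free actions of $\Gamma$ and $\Lambda$ which are isometric orbit equivalent are virtually measurably isomorphic.
\item $\Iso(\Gamma)$ has a compact open normal subgroup which meets both $\Gamma$ and $\Lambda$ trivially.
\end{enumerate}
If (ii) fails, then (i) already fails for ergodic actions. If $\Gamma$ is torsion-free, then (ii) holds if and only if $\Iso(\Gamma)$ is countable.
\end{thm}

In the presence of torsion, (ii) can hold with $\Iso(\Gamma)$ uncountable, see Example \ref{ex.dihedral}. For totally ergodic actions we obtain a dichotomy.

\begin{thm}\label{thm.B}
\begin{enumerate}[(i)]
\item Assume that $\Iso(\Gamma)$ has a compact open normal subgroup which meets $\Gamma$ trivially, and let $\Gamma\acts X$ be free and totally ergodic. Then every free action of any group $\Lambda$ which is isometric orbit equivalent to $\Gamma\acts X$ is measurably isomorphic to it.
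\item Otherwise, $\Gamma$ has infinitely many weakly mixing free actions which are pairwise isometric orbit equivalent and pairwise not virtually measurably isomorphic.
\end{enumerate}
\end{thm}

In (ii), one cannot replace ``infinitely many'' by ``uncountably many'', nor ``weakly mixing'' by ``mixing'' (Examples \ref{ex.kazhdan} and \ref{ex.product}).

Following Furman \cite{Fur}, one often ignores finite normal subgroups. We say that $\Gamma\acts X$ and $\Lambda\acts Y$ are \defin{virtually isomorphic up to finite kernels} if $\Gamma/F\acts X/F$ and $\Lambda/F'\acts Y/F'$ are virtually measurably isomorphic for some finite normal subgroups $F$ and $F'$. For this notion the criterion depends only on the graph.

\begin{thm}\label{thm.C}
If $\Iso(\Gamma)$ has a compact open normal subgroup, then isometric orbit equivalent free actions of $\Gamma$ and $\Lambda$ are virtually isomorphic up to finite kernels. If it has none, then the actions in Theorem \ref{thm.B}(ii) can be chosen pairwise not virtually isomorphic up to finite kernels.
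\end{thm}

Mixing can force rigidity in situations where weak mixing does not; see \cite{EH} for results of this kind on orbit equivalence of graph products. Here the phenomenon is governed by the closed subgroups of $\Iso(\Gamma)$ containing $\Gamma$, which we call \defin{intermediate groups}. For such a group $H$, the space $H/\Gamma$ carries its Haar probability measure.

\begin{thm}\label{thm.D}
The following are equivalent.
\begin{enumerate}[(i)]
\item Any two free actions of $\Gamma$ which are isometric orbit equivalent, and one of which is mixing, are measurably isomorphic.
\item Every intermediate group $H$ such that $\Gamma\acts H/\Gamma$ is mixing has a compact open normal subgroup which meets $\Gamma$ trivially.
\end{enumerate}
If (ii) fails, then the actions in Theorem \ref{thm.B}(ii) can be chosen mixing. If $\Gamma$ is torsion-free, then (ii) says that $\Gamma\acts H/\Gamma$ is mixing only for $H=\Gamma$.
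\end{thm}

Joseph also proved that mixing is not invariant under isometric orbit equivalence for the free group $\F_d$, $d\geq2$. This is the case $H=\Iso(\F_d)$ of the next statement.

\begin{thm}[see Section \ref{sec.mixing}]\label{thm.E}
Let $H$ be an intermediate group such that $\Gamma\acts H/\Gamma$ is mixing. Assume that some element of $\Gamma$ normalizes no compact open subgroup of $H$. Then $\Gamma$ has an ergodic, non-mixing free action which is isometric orbit equivalent to infinitely many mixing free actions, pairwise not virtually isomorphic up to finite kernels.
\end{thm}

Unlike the previous theorems, this one is not a characterization, see Question \ref{qu}.

Let us describe the proofs. Two free actions are isometric orbit equivalent exactly when they induce isomorphic actions of $\Iso(\Gamma)$. The rigidity statements follow by dividing by a compact open normal subgroup, in the spirit of \cite{Fur,Jos}. The converse statements are the main difficulty. Given an intermediate group $H$ and actions $Y_0,Y_1,\dots$ of $\Gamma$, the actions
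\[Y_i\times\prod_{j\neq i}\Ind_\Gamma^H Y_j,\qquad i\in\N,\]
are all isometric orbit equivalent. Joseph's construction is of this type, with a finite action, and he distinguishes his two actions by the Howe--Moore property of the automorphism group of a tree. In general $\Gamma$ may have no finite quotient and no such property is available. We take for $Y_i$ the Gaussian action of a generic mixing tempered representation, and we prove that this representation does not survive induction to $H$.

The proof combines Popa's local quantization argument \cite{Pop} with random sampling and Baire category. The last two are used as in K\"orner's constructions of singular Rajchman measures on the circle \cite{Kor}. Generic disjointness from a \emph{fixed} representation is studied in \cite{KLP}; we need disjointness from representations built out of the generic one. The groups $H$ come from the discrete residual of $\Iso(\Gamma)$, for which we follow Caprace--Monod \cite{CM} and Reid \cite{Rei}, and from convolution powers of Joseph's randisometries.

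\section{Preliminaries}

\subsection{Cayley graph and intermediate groups}

We write $G=\Iso(\Gamma)$, $o$ for the vertex $1_\Gamma$, $d$ for the word metric and $|\gamma|=d(\gamma o,o)$. For pointwise convergence, $G$ is second countable, totally disconnected and locally compact, and the stabilizer $K$ of $o$ is compact and open. It is countable if and only if it is discrete.

If the Cayley graph of $\Lambda$ is isometric to that of $\Gamma$, we fix an isometry sending $1_\Lambda$ to $o$. It identifies $\Lambda$ with a second subgroup of $G$ which is simply transitive on vertices, and $S_\Lambda$ with $\{\lambda\colon d(\lambda o,o)=1\}$. Another choice replaces $\Lambda$ by a conjugate under $K$. The roles of $\Gamma$ and $\Lambda$ in $G$ are symmetric.

Let $H$ be an intermediate group and $K_H=K\cap H$. Every element of $H$ is uniquely a product $k\gamma$ with $k\in K_H$ and $\gamma\in\Gamma$. Hence $H$ is compactly generated and has $\Gamma$ as a cocompact lattice, so it is unimodular. We normalize its Haar measure $m$ by $m(K_H)=1$. For $h\in H$ and $k\in K_H$, define $h\cdot k\in K_H$ and $c(h,k)\in\Gamma$ by
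\begin{equation}\label{eq.cocycle}
hk=(h\cdot k)\,c(h,k).\qquad\text{Then}\quad |c(h,k)|=d(ho,o).
\end{equation}
The action $(h,k)\mapsto h\cdot k$ on $(K_H,m)$ is a model for $H\acts H/\Gamma$, and $c$ is a continuous cocycle.

\begin{lem}\label{lem.torsionfree}
If $\Gamma$ is torsion-free and an intermediate group $H$ has a compact open normal subgroup $O$, then $H$ is discrete.
\end{lem}

\begin{proof}
The compact group $OK_H$ meets $\Gamma$ in a finite subgroup, hence trivially. So $O\leq K_H$. Being normal, $O$ fixes every vertex, so the open subgroup $O$ is trivial.
\end{proof}

\subsection{Isometric orbit equivalence and induced actions}

For an action $\Gamma\acts(X,\mu)$, the \defin{induced action} $\Ind_\Gamma^HX$ is the left action of $H$ on the set of classes $[h,x]$, $(h,x)\in H\times X$, where $[h\gamma,x]=[h,\gamma x]$. Equivalently, it is the action $h(k,x)=(h\cdot k,c(h,k)x)$ on $(K_H\times X,m\otimes\mu)$. An isomorphism of $H$-actions is an equivariant measure-preserving Borel bijection between invariant conull Borel sets. For every $H$-action $W$, the map $[h,(x,w)]\mapsto([h,x],hw)$ is an isomorphism
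\begin{equation}\label{eq.product}
\Ind_\Gamma^H(X\times W)\cong(\Ind_\Gamma^HX)\times W.
\end{equation}
The next lemma is a reformulation of the description by cocycles in \cite[Sec.~2]{Jos}.

\begin{lem}\label{lem.dictionary}
Let $\Gamma\acts X$ and $\Lambda\acts Y$ be two actions, with $\Lambda\leq G$ as above.
\begin{enumerate}[(i)]
\item If $\Lambda\leq H$ and $\Ind_\Gamma^HX\cong\Ind_\Lambda^HY$, then the two actions are isometric orbit equivalent.
\item If the actions are free and $\Phi:X\to Y$ is an isometric orbit equivalence, then there is a measurable map $u:X\to K$ such that, almost everywhere,
\begin{equation}\label{eq.u}
\Phi(\gamma x)=\lambda\Phi(x)\quad\Longrightarrow\quad\gamma\,u(x)=u(\gamma x)\,\lambda\qquad(\gamma\in\Gamma,\ \lambda\in\Lambda).
\end{equation}
\item If in (ii) a map $u$ satisfying \eqref{eq.u} takes its values in an intermediate group $H$, then $\Lambda\leq H$ and $\Ind_\Gamma^HX\cong\Ind_\Lambda^HY$.
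\end{enumerate}
\end{lem}

\begin{proof}
(i) The $K_H$-orbits in $\Ind_\Gamma^HX$ are the sets $K_H\times\{x\}$. By \eqref{eq.cocycle}, $x$ and $x'$ are adjacent if and only if some $h$ with $d(ho,o)=1$ sends a point of $K_H\times\{x\}$ into $K_H\times\{x'\}$. So the graphing is determined by the $H$-action.

(ii) The maps $A_x(\gamma o)=\Phi(\gamma\inv x)$ and $B_y(\lambda o)=\lambda\inv y$ are isomorphisms from the Cayley graph onto the components of $\Phi(x)$ and of $y$. Put $u(x)=A_x\inv\circ B_{\Phi(x)}$. Then \eqref{eq.u} follows from $A_{\gamma x}=A_x\circ\gamma\inv$ and $B_{\lambda y}=B_y\circ\lambda\inv$.

(iii) Every $\lambda$ occurs in \eqref{eq.u}, so $\Lambda\leq H$. By \eqref{eq.u}, the equivariant map $[h,x]\mapsto[hu(x),\Phi(x)]$ is well defined. In coordinates it is $(k,x)\mapsto(ku(x),\Phi(x))$, a measure-preserving bijection.
\end{proof}

A unitary representation $\sigma$ of $\Gamma$ on $\cH$ induces a representation $\Ind\sigma$ on $\LL^2(K_H;\cH)$, which we always restrict to $\Gamma$. Its coefficients are
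\begin{equation}\label{eq.coeff}
\langle\Ind\sigma(\gamma)(f\otimes v),f'\otimes v'\rangle=\int_{K_H}f(k)\overline{f'(\gamma\cdot k)}\,\langle\sigma(c(\gamma,k))v,v'\rangle\,dm(k).
\end{equation}
The Koopman representation of $\Gamma\acts\Ind_\Gamma^HX$ is induced from that of $X$, so it is the sum of $\LL^2(H/\Gamma)$ and $\Ind\LL^2_0(X)$. If $X$ is mixing, the second summand is mixing by \eqref{eq.cocycle} and \eqref{eq.coeff}. This proves the following.

\begin{lem}\label{lem.indmixing}
If $\Gamma\acts X$ is mixing and $\Gamma\acts H/\Gamma$ is weakly mixing (resp.\ mixing), then $\Gamma\acts\Ind_\Gamma^HX$ is weakly mixing (resp.\ mixing).
\end{lem}

\section{Two sources of intermediate groups}

\subsection{The discrete residual}

The \defin{discrete residual} $\Res(H)$ is the intersection of all open normal subgroups of $H$. The following lemma is essentially contained in \cite{CM,Rei}. We include the short proof.

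\begin{lem}\label{lem.residual}
Let $H$ be an intermediate group and $N=\Res(H)$.
\begin{enumerate}[(i)]
\item No proper open subgroup of $N$ is normalized by $\Gamma$.
\item $N$ is compact if and only if $H$ has a compact open normal subgroup. In this case, any finitely many discrete subgroups of $H$ meet $N$ trivially if and only if they all meet some compact open normal subgroup trivially.
\end{enumerate}
\end{lem}

\begin{proof}
We first make a claim. Let $M\leq N$ be closed and normal in $H$, and let $U\leq H$ be a compact open subgroup with $U\cap N\leq M$. Then $(O\cap U)M$ is normal in $H$ for some open normal subgroup $O$.

Indeed, let $C$ be a compact symmetric generating set of $H$. The subgroup $V=\bigcap_{h\in C}h\inv UMh$ is open, since $C$ meets finitely many cosets $UMh$, and it contains $U\cap N$. The compact sets $(O\cap U)\setminus V$, with $O$ open and normal, form a filtering family with empty intersection. So $O\cap U\leq V$ for some $O$. For $h\in C$ we get $h(O\cap U)h\inv\leq O\cap UM=(O\cap U)M$, which proves the claim.

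(i) Let $M'$ be an open subgroup of $N$ normalized by $\Gamma$. Choose an open normal subgroup $U$ of $K_H$ with $U\cap N\leq M'$. Since $H=K_H\Gamma$, the normal core $M$ of $M'$ in $H$ is $\bigcap_{k\in K_H}kM'k\inv$, which contains $U\cap N$. The subgroup $(O\cap U)M$ given by the claim is open and normal, so it contains $N$. Thus $N\leq(N\cap U)M=M$.

(ii) If $N$ is compact, the claim with $M=N$ gives a compact open normal subgroup. The converse is clear. The compact open normal subgroups then form a filtering family with intersection $N$, and each meets a discrete subgroup in a finite set. The last assertion follows.
\end{proof}

\begin{lem}\label{lem.central}
Let $H$ be an intermediate group. If $\xi\in\LL^2(H)$ is invariant under conjugation by $\Gamma$, then it is invariant under left translation by $\Res(H)$. In particular $\xi=0$ if $\Res(H)$ is not compact.
\end{lem}

\begin{proof}
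Assume $\xi\neq0$ and let $\ell(h)=\|h\xi-\xi\|$, where $h\xi$ is the left translate. The function $\ell$ is continuous and tends to $\sqrt2\|\xi\|$ at infinity. It is invariant under conjugation by $\Gamma$, because left and right translations by $\Gamma$ agree on $\xi$. So $C=\{\ell=0\}$ is a compact subgroup.

Let $U$ be a compact open subgroup containing $C$. By compactness, $\{\ell<\eps\}\subseteq U$ for some $\eps>0$. This set generates an open subgroup of $U$ normalized by $\Gamma$, which contains $\Res(H)$ by Lemma \ref{lem.residual}(i). In a totally disconnected locally compact group, a compact subgroup is the intersection of the compact open subgroups containing it. Hence $\Res(H)\leq C$.
\end{proof}

\begin{lem}\label{lem.L}
Let $N=\Res(G)$ and let $L$ be the closure of $N\Gamma$. Then $\Res(L)=N$, the action $\Gamma\acts L/\Gamma$ is weakly mixing, and $\Gamma$ acts ergodically in every ergodic action of $L$.
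\end{lem}

\begin{proof}
Open normal subgroups of $G$ intersect $L$ in open normal subgroups, so $\Res(L)\leq N$. The reverse inclusion is Lemma \ref{lem.residual}(i).

In a unitary representation of $L$, let $\xi$ have a precompact $\Gamma$-orbit. Since $L=K_L\Gamma$, its $L$-orbit is precompact, so $\xi$ lies in the closed span of the finite-dimensional subrepresentations. Each of these has an open kernel, because a profinite subgroup of $\mathrm U(n)$ is finite. So $\xi$ is fixed by $N$. As $N$ is normal and $N\Gamma$ is dense, an $N$-invariant element of $\LL^2(L/\Gamma)$ is constant, and a vector fixed by $\Gamma$ and $N$ is fixed by $L$.
\end{proof}

\subsection{Convolution powers of a mixing measure}

The $\Gamma$-invariant probability measures on $K\cong G/\Gamma$ are, up to inversion, the randisometries of \cite{Jos}. We show that each mixing one is supported in a translate of a homogeneous space which is itself mixing.

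\begin{prop}\label{prop.hull}
Let $\nu$ be a probability measure on $K$ which is invariant and mixing for the action $(\gamma,k)\mapsto\gamma\cdot k$. Then there are an intermediate group $H$ and $k_0\in K$ such that $\Gamma\acts H/\Gamma$ is mixing and $\supp\nu\subseteq K_Hk_0$.
\end{prop}

\begin{proof}
For $y,k\in K$, formula \eqref{eq.cocycle} gives
\begin{equation}\label{eq.conv}
\gamma\cdot(yk)=(\gamma\cdot y)\,\big(c(\gamma,y)\cdot k\big).
\end{equation}
So invariant probability measures are stable under convolution in the compact group $K$. The weak closure of $\{\nu^{*n}\colon n\geq1\}$ is therefore a compact commutative semigroup of invariant measures. It contains an idempotent $m_0$, and an idempotent probability measure on a compact group is the Haar measure of a closed subgroup $K_0$ \cite{Wen}. Since $m_0$ is idempotent, we can write $m_0=\lim\nu^{*n_j}$ with $n_j\to\infty$. For $r\geq1$, a cluster point $\eta_r$ of $(\nu^{*(n_j-r)})_j$ satisfies
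\[m_0=\eta_r*\nu^{*r}=\nu^{*r}*\eta_r.\]
Taking $r=1$ and $k_0\inv\in\supp\eta_1$, we get $\supp\nu\subseteq K_0k_0$. The invariance of $m_0$ gives $\Gamma K_0\subseteq K_0\Gamma$. Hence $H=K_0\Gamma$ is an intermediate group, and $K_H=K_0$.

It remains to prove that $m_0$ is mixing. Fix $\gamma_n\to\infty$ and a non-principal ultrafilter on $\N$. For an invariant measure $\eta$, let $J(\eta)$ be the weak limit along the ultrafilter of the laws of $(y,\gamma_n\cdot y)$, where $y$ has law $\eta$. As $\nu$ is mixing, the law of $(k,\gamma\cdot k)$ under $\nu$ tends to $\nu\otimes\nu$ when $|\gamma|\to\infty$. This convergence is uniform on the translates of a given continuous function on $K\times K$, since they form a compact set. Moreover $|c(\gamma_n,y)|=|\gamma_n|$ for all $y$. So \eqref{eq.conv} yields
\[J(\eta*\nu)=J(\eta)*(\nu\otimes\nu).\]
By induction, $J(m_0)=J(\eta_r)*(\nu^{*r}\otimes\nu^{*r})$ for all $r$. Taking $r=n_j$ and passing to a subsequence, we get $J(m_0)=J'*(m_0\otimes m_0)$ for some probability measure $J'$. Thus $J(m_0)$ is right invariant under $K_0\times K_0$. It is also supported in $K_0\times K_0$, so it equals $m_0\otimes m_0$. The sequence and the ultrafilter were arbitrary, so $m_0$ is mixing.
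\end{proof}

\section{Rigidity from a compact open normal subgroup}\label{sec.rigidity}

\begin{thm}\label{thm.rigidity}
Let $H$ be an intermediate group containing $\Lambda$, and let $O$ be a compact open normal subgroup of $H$. Put $F=O\cap\Gamma$ and $F'=O\cap\Lambda$. If $\Ind_\Gamma^HX\cong\Ind_\Lambda^HY$, then $\Gamma/F\acts X/F$ and $\Lambda/F'\acts Y/F'$ are virtually measurably isomorphic.

If moreover $F$ is trivial and $\Gamma\acts X$ is totally ergodic, then $F'$ is trivial and $\Gamma\acts X$ is measurably isomorphic to $\Lambda\acts Y$.
\end{thm}

\begin{proof}
The countable group $Q=H/O$ contains $\bar\Gamma=\Gamma/F$ and $\bar\Lambda=\Lambda/F'$ with finite index. It acts on the space $Z$ of $O$-orbits in $\Ind_\Gamma^HX$, and the map $[h,x]\mapsto h\Gamma$ descends to an equivariant map $Z\to Q/\bar\Gamma$. Let $A$ be the fiber over the trivial coset. It consists of the $O$-orbits of the points $[1,x]$, and two such points are in the same $O$-orbit exactly when they come from the same $F$-orbit in $X$. So $\bar\Gamma\acts A$ is measurably isomorphic to $\bar\Gamma\acts X/F$. The stabilizer of $A$ in $Q$ is $\bar\Gamma$, and the measure of $A$ is that of $O\Gamma/\Gamma$ in $H/\Gamma$, namely $m(O)/|F|$.

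The isomorphism with $\Ind_\Lambda^HY$ gives in the same way a set $B\subseteq Z$ of measure $m(O)/|F'|$, with stabilizer $\bar\Lambda$, such that $\bar\Lambda\acts B$ is measurably isomorphic to $\bar\Lambda\acts Y/F'$. The translates of $B$ cover $Z$, so $A\cap qB$ has positive measure for some $q\in Q$. This set is invariant under the finite index subgroup $\bar\Gamma\cap q\bar\Lambda q\inv$, which proves the first assertion.

Under the additional assumptions, this subgroup is ergodic on $A$, so $A\subseteq qB$ up to a null set. Comparing measures gives $|F'|=1$ and $A=qB$. Comparing stabilizers gives $\bar\Gamma=q\bar\Lambda q\inv$, and $q$ is the required isomorphism.
\end{proof}

\section{Isometric orbit equivalent actions from Gaussian actions}

\subsection{Intertwiners along a correspondence}

A \defin{correspondence} is a subgroup $\Delta\leq\Gamma\times\Gamma$ whose two projections have finite kernel and finite index image. Correspondences are finitely generated, so there are countably many of them. A \defin{$\Delta$-intertwiner} from a unitary representation $\pi$ of $\Gamma$ to another one $\kappa$ is a bounded operator $T$ such that $T\pi(\gamma)=\kappa(\gamma')T$ for all $(\gamma,\gamma')\in\Delta$. For a function $\psi$ on $\Gamma$, put
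\[\Delta_*\psi(\gamma)=\sum_{\gamma'\colon(\gamma,\gamma')\in\Delta}\psi(\gamma').\]
The operator $\Delta_*$ is bounded on $\ell^2(\Gamma)$ and on $\ell^\infty(\Gamma)$. We regard positive definite functions as positive functionals on the full algebra $C^*(\Gamma)$, and as normal functionals on its bidual $W^*(\Gamma)$.

\begin{lem}\label{lem.test}
Let $\varphi(\gamma)=\langle\pi(\gamma)\xi,\xi\rangle$ with $\|\xi\|=1$, and $\psi(\gamma)=\langle\kappa(\gamma)\eta,\eta\rangle$. Then $\Delta_*\psi$ is positive definite. Assume that for every $\eps>0$ there is $a\in C^*(\Gamma)$ with
\begin{equation}\label{eq.test}
0\leq a\leq1,\qquad\varphi(a)>1-\eps,\qquad\Delta_*\psi(a)<\eps.
\end{equation}
Then $\langle T\xi,\eta\rangle=0$ for every $\Delta$-intertwiner $T$ from $\pi$ to $\kappa$.
\end{lem}

\begin{proof}
Let $\Gamma_1$ be the first projection of $\Delta$, and let $r$ be the number of $\gamma'$ with $(1,\gamma')\in\Delta$. Consider the functions $v:\Gamma\to\cH_\kappa$ such that $v(\gamma g)=\kappa(\gamma')v(g)$ for all $(\gamma,\gamma')\in\Delta$, with $\|v\|^2=\sum_{g\in\Gamma_1\backslash\Gamma}\|v(g)\|^2$. Right translation defines a unitary representation $\tilde\kappa$ on this space. The vector
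\[\tilde\eta(g)=\frac1r\sum_{\gamma'\colon(g,\gamma')\in\Delta}\kappa(\gamma')\eta\]
satisfies $\langle\tilde\kappa(\gamma)\tilde\eta,\tilde\eta\rangle=\frac1r\Delta_*\psi(\gamma)$, which proves the first assertion. The formula $(\tilde Tw)(g)=T\pi(g)w$ defines a bounded $\Gamma$-intertwiner from $\pi$ to $\tilde\kappa$, and $\langle\tilde T\xi,\tilde\eta\rangle=\langle T\xi,\eta\rangle$. With $a$ as in \eqref{eq.test},
\[|\langle\tilde T\xi,\tilde\eta\rangle|\leq|\langle\tilde T\pi(1-a)\xi,\tilde\eta\rangle|+|\langle\tilde T\xi,\tilde\kappa(a)\tilde\eta\rangle|\leq\|\tilde T\|\,(\|\tilde\eta\|+1)\sqrt\eps.\qedhere\]
\end{proof}

\subsection{Fine partitions in the group von Neumann algebra}

In this subsection and the next, $H$ is an intermediate group such that $N=\Res(H)$ is non-compact or meets $\Gamma$ non-trivially. Let $\cL(\Gamma)$ be the group von Neumann algebra, with trace $\tau$ and $\|x\|_2=\tau(x^*x)^{1/2}$. It has no minimal projection, as $\Gamma$ is infinite. For a finite normal subgroup $F$ of $\Gamma$, let $e_F=|F|\inv\sum_{\gamma\in F}\gamma$. Define a non-zero central projection $z\in\C[\Gamma]$ by
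\[z=1\ \text{ if $N$ is not compact},\qquad z=1-e_{N\cap\Gamma}\ \text{ if $N$ is compact},\]
and put $\cM=z\cL(\Gamma)$. Left and right convolution make $z\LL^2(H)z$ an $\cM$-bimodule. A central vector in it is invariant under conjugation by $\Gamma$, so by Lemma \ref{lem.central},
\begin{equation}\label{eq.nocentral}
z\LL^2(H)z\ \text{ has no non-zero $\cM$-central vector.}
\end{equation}
This is the only place where the hypothesis on $N$ is used.

A \defin{partition} is a finite set of non-zero projections of $\cM$ with sum $z$. The next lemma is Popa's argument from \cite{Pop}, written for bimodules.

\begin{lem}\label{lem.popa}
Let $\cH$ be an $\cM$-bimodule without non-zero central vector, $\zeta\in\cH$ and $\delta>0$. Every partition has a refinement $\cP$ such that $\sum_{p\in\cP}\|p\zeta p\|^2\leq\delta$.
\end{lem}

\begin{proof}
Let $p\in\cM$ be a projection. We first check that $p\cH p$ has no $p\cM p$-central vector $\eta\neq0$. By comparison theory, the central support of $p$ is an increasing limit of central projections of the form $e=\sum_{i=1}^rv_iv_i^*$, with partial isometries $v_i$ such that $v_i^*v_i\leq p$. Choose $e$ with $e\eta\neq0$ and let $\eta'=\sum_iv_i\eta v_i^*$. For $x\in\cM$,
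\[x\eta'=\sum_{i,j}v_j(v_j^*xv_i)\eta v_i^*=\sum_{i,j}v_j\eta\,v_j^*xv_iv_i^*=\eta'x.\]
So $\eta'=0$. But $p\eta'=\sum_i\eta\,pv_iv_i^*=e\eta$, a contradiction.

Now let $\eta=p\zeta p$ and assume $\eta\neq0$. The vector of least norm in the closed convex hull of $\{w\eta w^*\colon w\text{ unitary in }p\cM p\}$ is central, hence zero. So $\operatorname{Re}\langle w\eta w^*,\eta\rangle<\frac12\|\eta\|^2$ for some $w$, which we may take with finite spectrum. Let $q_1,\dots,q_r$ be its spectral projections. The vector $\eta_0=\sum_iq_i\eta q_i$ is the orthogonal projection of $\eta$ onto a subspace fixed by conjugation by $w$. Hence
\[\tfrac12\|\eta\|^2>\|\eta_0\|^2-\|\eta-\eta_0\|^2=2\|\eta_0\|^2-\|\eta\|^2,\]
that is, $\sum_i\|q_i\zeta q_i\|^2\leq\frac34\|p\zeta p\|^2$. Apply this to every element of the partition and iterate.
\end{proof}

We now introduce the positive definite functions that we need to control. Fix the following data:
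\begin{itemize}
\item[--] a correspondence $\Delta$ and a positive definite function $\omega$ on $\Gamma$;
\item[--] a locally constant function $f:K_H\to\mathbb R$;
\item[--] an integer $n\geq0$, elements $g_1,\dots,g_n\in\Gamma$ and signs $\epsilon_1,\dots,\epsilon_n$.
\end{itemize}
Write $\varphi^+=\varphi$ and $\varphi^-=\bar\varphi$. For positive definite functions $\varphi_1,\dots,\varphi_n$, put
\begin{align*}
b(\varphi_1,\dots,\varphi_n)(\gamma)&=\int_{K_H}f(k)f(\gamma\cdot k)\prod_{l=1}^n\varphi_l^{\epsilon_l}\big(g_l\inv c(\gamma,k)g_l\big)\,dm(k),\\
\Psi(\varphi_1,\dots,\varphi_n)&=\Delta_*\big(\omega\, b(\varphi_1,\dots,\varphi_n)\big).
\end{align*}
By \eqref{eq.coeff}, $b$ is a diagonal coefficient of the representation induced from a tensor product of the GNS representations of the $\varphi_l^{\epsilon_l}$. So $\Psi$ takes positive definite values. It is additive and positively homogeneous in each variable, hence increasing for the order of functionals. Its value at $1$ is at most $C_0\prod_l\varphi_l(1)$, where $C_0$ depends only on the data.

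The algebra $\cL(\Gamma)$ is a direct summand of $W^*(\Gamma)$, so every positive definite function $\psi$ can be evaluated on it. If $\psi\in\ell^2(\Gamma)$, then
\begin{equation}\label{eq.l2}
|\psi(x)|\leq\|x\|_2\|\psi\|_{\ell^2}\qquad(x\in\cL(\Gamma)).
\end{equation}
This is the Cauchy--Schwarz inequality for $x\in\C[\Gamma]$, and it extends by Kaplansky's density theorem. For $x\in\cM$ positive, let $\tau_x(\gamma)=\tau(x\gamma)$. For a projection $p\in\cM$ and $1\leq l\leq n$, let $b_{l,p}$ and $\Psi_{l,p}$ be the values of $b$ and $\Psi$ when $\varphi_l=\tau_p$ and all other variables equal $\tau_z$.

\begin{lem}\label{lem.fine}
For every $\delta>0$, every partition has a refinement $\cP$ such that
\[\max_{p\in\cP}\tau(p)\leq\delta\qquad\text{and}\qquad\sum_{p\in\cP}\Psi_{l,p}(p)\leq\delta\quad\text{for }1\leq l\leq n.\]
\end{lem}

\begin{proof}
Below, $C$ denotes constants depending only on the data. The first condition can always be arranged by refining, which settles the case $n=0$. Since $\omega$ is bounded and $\sum_p\|p\|_2^2\leq1$, inequality \eqref{eq.l2} gives
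\[\sum_{p\in\cP}\Psi_{l,p}(p)\leq C\Big(\sum_{p\in\cP}\|b_{l,p}\|_{\ell^2}^2\Big)^{1/2}.\]

Assume $n\geq2$. The function $\tau_z$ is finitely supported and $|c(\gamma,k)|=|\gamma|$, so $b_{l,p}$ is supported in a finite set which does not depend on $p$. Moreover $|b_{l,p}|\leq C\tau(p)$. Hence $\sum_p\|b_{l,p}\|^2_{\ell^2}\leq C\max_p\tau(p)$, which is as small as we wish.

Assume $n=1$. As $f$ is real, changing $\epsilon_1$ conjugates $b_{1,p}$, so we may take $\epsilon_1=+$. The function $\tau_p$ is the coefficient of the vector $p\in\ell^2(\Gamma)$. The decomposition $H=K_H\Gamma$ identifies $\Ind\ell^2(\Gamma)$ with $\LL^2(H)$ under left translation. Let $f_1\in C_c(H)$ be supported in $K_Hg_1$ with $f_1(kg_1)=f(k)$, and let $y=f_1p\in\LL^2(H)$. Then $b_{1,p}(\gamma)=\langle\gamma y,y\rangle$.

Choose an open subgroup $U\leq K_H$ such that $f$ is left $U$-invariant. The function $h\mapsto\langle hy,y\rangle$ is the complex conjugate of the convolution $yy^*$, and it is constant on each of the disjoint cosets $U\gamma$. Since $H$ is unimodular, its von Neumann algebra $\cL(H)\supseteq\cL(\Gamma)$ has a trace $\operatorname{Tr}$ with $\operatorname{Tr}(x^*x)=\|x\|^2_{\LL^2(H)}$, the Plancherel trace. Therefore
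\[m(U)\,\|b_{1,p}\|_{\ell^2}^2\leq\|yy^*\|^2_{\LL^2(H)}=\operatorname{Tr}\big((yy^*)^2\big)=\operatorname{Tr}\big((y^*y)^2\big)=\|p\zeta p\|^2_{\LL^2(H)},\]
where $\zeta=zf_1^*f_1z$. By \eqref{eq.nocentral} and Lemma \ref{lem.popa}, the sum $\sum_p\|p\zeta p\|^2$ can be made arbitrarily small. Refining further to make the traces small does not increase it.
\end{proof}

\subsection{A random perturbation}

Let $P$ be the closure in $\ell^\infty(\Gamma)$ of the set of normal states of $\cM$, seen as functions on $\Gamma$. It is a complete metric space. Its elements are positive definite, equal to $1$ at the identity, and vanish at infinity.

\begin{prop}\label{prop.dense}
For every $\eps>0$, the following set is dense in $P$: the set of $\varphi$ for which there is $a\in C^*(\Gamma)$ with $0\leq a\leq1$, $\varphi(a)>1-\eps$ and $\Psi(\varphi,\dots,\varphi)(a)<\eps$.
\end{prop}

\begin{proof}
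It suffices to approximate a state $\varphi_0=\tau_D$, where the density $D$ is a non-negative linear combination of the elements of a partition $\cP_0$. For a non-zero projection $p\in\cM$, let $\varphi_p=\tau_p/\tau(p)$. If $\cP$ refines $\cP_0$, then
\begin{equation}\label{eq.bary}
\varphi_0=\sum_{p\in\cP}\varphi_0(p)\varphi_p,\qquad\varphi_0(p)\varphi_p\leq\|D\|\,\tau_p\quad(p\in\cP),\qquad\varphi_0\leq\|D\|\,\tau_z.
\end{equation}

\emph{Construction.} Let $\delta>0$ be small and fix an integer $R\geq1/\delta$. Starting from $E_0=\emptyset$, we choose successively for $j=1,\dots,R$:
\begin{itemize}
\item[--] an integer $m_j\geq\max(1,R|E_{j-1}|\delta^{-3})$;
\item[--] a refinement $\cP_j$ of $\cP_{j-1}$ which satisfies Lemma \ref{lem.fine} with $\delta/(Rm_j)$ in place of $\delta$;
\item[--] a finite set $E_j\supseteq E_{j-1}$ outside which $|\varphi_p|\leq\delta$ for all $p\in\cP_j$.
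\end{itemize}
Let $I$ be a disjoint union of sets $I_j$ with $|I_j|=m_j$. For $i\in I_j$, put $w_i=1/(Rm_j)$ and pick $p_i\in\cP_j$ at random, the probability of $p$ being $\varphi_0(p)$. All these choices are independent, and $\E\varphi_{p_i}=\varphi_0$ by \eqref{eq.bary}. Define
\[\varphi=\sum_{i\in I}w_i\varphi_{p_i}\in P,\qquad q=\bigvee_{i\in I}p_i.\]
Then $\varphi(q)=1$. The partitions are nested, so the $p_i$ commute and $q\leq\sum_ip_i$.

\emph{The state $\varphi$ is close to $\varphi_0$.} It is the average of the $R$ states $\varphi^{(j)}=m_j\inv\sum_{i\in I_j}\varphi_{p_i}$. By Chebyshev's inequality, outside an event of probability at most $\sum_j|E_{j-1}|/(m_j\delta^2)\leq\delta$, we have $|\varphi^{(j)}-\varphi_0|\leq\delta$ on $E_{j-1}$ for every $j$. Also $|\varphi^{(j)}-\varphi_0|\leq2\delta$ outside $E_j$. Each $\gamma$ belongs to at most one set $E_j\setminus E_{j-1}$. So with probability at least $1-\delta$,
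\begin{equation}\label{eq.close}
\|\varphi-\varphi_0\|_\infty\leq2\delta+2/R\leq4\delta.
\end{equation}

\emph{The number $\Psi(\varphi,\dots,\varphi)(q)$ is small.} Expand it as
\[\sum_{(i_1,\dots,i_n)\in I^n}w_{i_1}\cdots w_{i_n}\,\Psi(\varphi_{p_{i_1}},\dots,\varphi_{p_{i_n}})(q).\]
The tuples with a repeated index have total weight at most $n^2\sum_iw_i^2\leq n^2\delta$, so they contribute at most $C_0n^2\delta$. Consider a tuple without repetition, and bound $q$ by $\sum_ip_i$. If $i\in I_j$ does not occur in the tuple, then by independence
\[\E\,\Psi(\varphi_{p_{i_1}},\dots,\varphi_{p_{i_n}})(p_i)=\sum_{p\in\cP_j}\varphi_0(p)\,\Psi(\varphi_0,\dots,\varphi_0)(p)\leq C_0\max_{p\in\cP_j}\varphi_0(p)\leq C_0\|D\|\,\delta\,w_i.\]
If $i=i_l\in I_j$, then by independence and \eqref{eq.bary}, the same expectation equals
\[\sum_{p\in\cP_j}\varphi_0(p)\,\Psi(\varphi_0,\dots,\varphi_p,\dots,\varphi_0)(p)\leq\|D\|^n\sum_{p\in\cP_j}\Psi_{l,p}(p)\leq\|D\|^n\delta,\]
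where $\varphi_p$ is in position $l$. Summing over $i$ and over the tuples,
\[\E\,\Psi(\varphi,\dots,\varphi)(q)\leq\big(C_0n^2+C_0\|D\|+n\|D\|^n\big)\,\delta.\]

By Markov's inequality, when $\delta$ is small enough, some outcome satisfies both \eqref{eq.close} and $\Psi(\varphi,\dots,\varphi)(q)<\eps$. Since $\varphi(q)=1$, Kaplansky's theorem allows us to replace $q\in W^*(\Gamma)$ by an element $a\in C^*(\Gamma)$ as required.
\end{proof}

\subsection{The family of actions}

For $\varphi\in P$, let $\pi_\varphi$ be the GNS representation, with cyclic vector $\xi_\varphi$. Let $Y_\varphi$ be the Gaussian action of the underlying orthogonal representation. Its Koopman representation is the direct sum of the symmetric powers of $\pi_\varphi\oplus\bar\pi_\varphi$, see \cite[App.~E]{KL}. In particular it contains $\pi_\varphi$, and $Y_\varphi$ is mixing because $\varphi$ vanishes at infinity.

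\begin{thm}\label{thm.construction}
Let $H$ be an intermediate group such that $\Res(H)$ is non-compact or meets $\Gamma$ non-trivially, and let $\Omega$ be any action of $H$. There are mixing actions $(Y_j)_{j\in\N}$ of $\Gamma$ such that the diagonal actions
\[\Gamma\acts X_i=Y_i\times\Omega\times\prod_{j\neq i}\Ind_\Gamma^HY_j,\qquad i\in\N,\]
are pairwise isometric orbit equivalent and pairwise not virtually measurably isomorphic. If $\Res(H)$ is not compact, they are pairwise not virtually isomorphic up to finite kernels.
\end{thm}

\begin{proof}
By \eqref{eq.product}, $\Ind_\Gamma^HX_i\cong\Omega\times\prod_j\Ind_\Gamma^HY_j$ for all $i$. So the $X_i$ are isometric orbit equivalent by Lemma \ref{lem.dictionary}(i), whatever the $Y_j$ are. We take $Y_j=Y_{\varphi_j}$ for a generic sequence $(\varphi_j)$ in the completely metrizable space $P^\N$. Write $\pi_j,\xi_j$ for the GNS data and $\kappa_i$ for the Koopman representation of $X_i$.

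\medskip\noindent\emph{Claim.} For a generic sequence, for all $i\neq i'$ and every correspondence $\Delta$, there is no non-zero $\Delta$-intertwiner from $\pi_i$ to $\kappa_{i'}$.

\medskip
The representation $\kappa_{i'}$ embeds in a direct sum of representations of the form
\[\rho=\LL^2(\Omega)\otimes\sigma_{i'}\otimes\bigotimes_{j\in J}\Ind\sigma_j.\]
Here $J$ is a finite subset of $\N\setminus\{i'\}$ containing $i$, and each $\sigma_j$ is a finite, possibly empty, tensor product of copies of $\pi_j$ and $\bar\pi_j$. The space of $\rho$ is spanned by the vectors
\[\eta=v\otimes v_{i'}\otimes\bigotimes_{j\in J}(f_j\otimes v_j),\]
where $v$ runs through a countable dense subset of $\LL^2(\Omega)$, each $f_j$ is locally constant with rational values, and each $v_j$ is a tensor product of $\Gamma$-translates of $\xi_j$ and $\bar\xi_j$. There are countably many formal expressions of this kind for $\rho$ and $\eta$.

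Fix one of them, as well as $\Delta$ and $\eps>0$. The coefficient $\psi(\gamma)=\langle\rho(\gamma)\eta,\eta\rangle$ is uniformly bounded, and for each $\gamma$ it depends continuously on $(\varphi_j)$. So the set of sequences for which some $a$ satisfies \eqref{eq.test} with $\varphi=\varphi_i$ is open. Moreover $\psi=\omega\,b(\varphi_i,\dots,\varphi_i)$, where $b$ comes from the factor $f_i\otimes v_i$ and $\omega$ is a positive definite function which does not depend on $\varphi_i$. Applying Proposition \ref{prop.dense} with the other coordinates fixed, we see that this open set is dense.

By Baire's theorem, a generic sequence lies in all these sets, for rational $\eps$. Lemma \ref{lem.test} then shows that $T\xi_i=0$ for every $\Delta$ and every $\Delta$-intertwiner $T$ from $\pi_i$ to $\kappa_{i'}$. For $g\in\Gamma$, the operator $T\pi_i(g)$ is an intertwiner for the correspondence $\{(g\inv\gamma g,\gamma')\colon(\gamma,\gamma')\in\Delta\}$, so it also vanishes on $\xi_i$. As $\xi_i$ is cyclic, $T=0$. This proves the claim.

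\medskip
If $\Res(H)$ is not compact, then $z=1$, and for each finite normal subgroup $F$ the condition $\varphi(e_F)>0$ is open and dense in $P$. In this case we also require $\pi_i(e_F)\neq0$ for all $i$ and $F$.

Suppose that $X_i/F$ and $X_{i'}/F'$ are virtually measurably isomorphic for some $i\neq i'$, where $F$ and $F'$ are finite normal subgroups, trivial if $\Res(H)$ is compact. We get finite index subgroups $\Gamma_1\geq F$ and $\Gamma_2\geq F'$, an isomorphism $\Gamma_1/F\to\Gamma_2/F'$, and sets $A_1\subseteq X_i$, $A_2\subseteq X_{i'}$ of positive measure, invariant under $\Gamma_1$ and $\Gamma_2$ respectively. The preimage $\Delta$ in $\Gamma\times\Gamma$ of the graph of this isomorphism is a correspondence. The isomorphism of actions gives an injective $\Delta$-intertwiner
\[\Theta:\LL^2(A_1)^F\to\LL^2(A_2)^{F'}\subseteq\LL^2(X_{i'}).\]
View $\pi_i$ inside $\LL^2(Y_i)\subseteq\LL^2(X_i)$ and put $Tv=\Theta(\mathbf 1_{A_1}\cdot\pi_i(e_F)v)$. This is a $\Delta$-intertwiner from $\pi_i$ to $\kappa_{i'}$. Since $\Gamma_1\acts Y_i$ is mixing, the $\Gamma_1$-invariant set $A_1$ does not depend on the coordinate $Y_i$. So multiplication by $\mathbf 1_{A_1}$ is injective on $\LL^2(Y_i)$, and $T\neq0$. This contradicts the claim.
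\end{proof}

\subsection{Proofs of the characterizations}\label{sec.proofs}

Let $N$ and $L$ be as in Lemma \ref{lem.L}. Let $B=[0,1]^\Gamma$, with the product measure and the action of $G$ by permutation of the vertices. As an action of $\Gamma$ it is a Bernoulli shift, hence free and mixing.

\begin{proof}[Proof of Theorems \ref{thm.B} and \ref{thm.C}]
If two free actions are isometric orbit equivalent, then the Cayley graphs are isometric, and the induced $G$-actions are isomorphic by Lemma \ref{lem.dictionary}. So Theorem \ref{thm.rigidity} gives Theorem \ref{thm.B}(i) and the first half of Theorem \ref{thm.C}.

In the situation of Theorem \ref{thm.B}(ii), Lemma \ref{lem.residual}(ii) shows that $N=\Res(L)$ is non-compact or meets $\Gamma$ non-trivially. It is non-compact if $G$ has no compact open normal subgroup. Apply Theorem \ref{thm.construction} with $H=L$ and $\Omega=B$. The actions $X_i$ are free. By Lemmas \ref{lem.L} and \ref{lem.indmixing}, they are products of weakly mixing actions, hence weakly mixing.
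\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
The implication (ii)$\Rightarrow$(i) follows from Lemma \ref{lem.dictionary} and Theorem \ref{thm.rigidity}. The assertion on torsion-free groups follows from Lemma \ref{lem.torsionfree}.

Assume that (ii) fails. By Lemma \ref{lem.residual}(ii), after exchanging $\Gamma$ and $\Lambda$ if necessary, $N$ is non-compact or meets $\Gamma$ non-trivially. Choose an ergodic $L$-invariant probability measure $\nu$ on the compact space $G/\Lambda$. It is $\Gamma$-ergodic by Lemma \ref{lem.L}. Apply Theorem \ref{thm.construction} with $H=L$ and $\Omega=B\times(G/\Lambda,\nu)$. Each $X_i$ is free, and it is ergodic as the product of an ergodic action with a weakly mixing one.

Write the $G/\Lambda$-coordinate of $x\in X_0$ as $u(x)\Lambda$ with $u(x)\in K$. For $\gamma\in\Gamma$, there is a unique $\lambda\in\Lambda$ with $\gamma u(x)=u(\gamma x)\lambda$. It satisfies $\lambda\inv o=u(x)\inv\gamma\inv o$, so $\gamma\mapsto\lambda$ is a length-preserving bijection for each $x$. Setting $\lambda\star x=\gamma x$ defines a free action $Y$ of $\Lambda$ on the space $X_0$, with the same graphing. Thus $Y$ is ergodic and isometric orbit equivalent to both $X_0$ and $X_1$.

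Suppose that $Y$ is virtually measurably isomorphic to both, through actions $\Lambda_0\acts A_0$ and $\Lambda_1\acts A_1$ on subsets of $Y$. By ergodicity, after translating $A_1$ and conjugating $\Lambda_1$, we may assume that $A_0\cap A_1$ has positive measure. The action $\Lambda_0\cap\Lambda_1\acts A_0\cap A_1$ then shows that $X_0$ and $X_1$ are virtually measurably isomorphic, which is false. So (i) fails for $(X_0,Y)$ or for $(X_1,Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.D}]
Assume that (ii) fails for some $H$. Then so does the hypothesis of Theorem \ref{thm.B}(i), because a compact open normal subgroup of $G$ intersects $H$ in one of $H$. By Lemma \ref{lem.residual}(ii), Theorem \ref{thm.construction} applies to $H$ with $\Omega=B$. The actions $X_i$ are free, and mixing by Lemma \ref{lem.indmixing}. So (i) fails.

Assume (ii). Let $\Phi:X\to Y$ be an isometric orbit equivalence between free actions of $\Gamma$, with $X$ mixing, and let $u$ be given by Lemma \ref{lem.dictionary}(ii). By \eqref{eq.u} we have $u(\gamma x)=\gamma\cdot u(x)$, so the law of $u$ is invariant and mixing. Let $H$ and $k_0$ be given by Proposition \ref{prop.hull}. Regard $Y$ as an action of $\Lambda=k_0\Gamma k_0\inv$. The map $x\mapsto u(x)k_0\inv$ satisfies \eqref{eq.u} for the pair $(\Gamma,\Lambda)$ and takes its values in $K_H$. By Lemma \ref{lem.dictionary}(iii), $\Lambda\leq H$ and $\Ind_\Gamma^HX\cong\Ind_\Lambda^HY$. Mixing actions are totally ergodic, so (ii) and Theorem \ref{thm.rigidity} show that $X$ and $Y$ are measurably isomorphic.

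Finally, let $\Gamma$ be torsion-free. By Lemma \ref{lem.torsionfree}, condition (ii) says that every intermediate group $H$ with $H/\Gamma$ mixing is discrete. For such $H$ the set $H/\Gamma$ is finite, and a finite mixing action is a point.
\end{proof}

\subsection{Non-invariance of mixing}\label{sec.mixing}

\begin{lem}\label{lem.V}
Let $H$ be an intermediate group without compact open normal subgroup, and let $V$ be an action of $\Gamma$ such that $\Gamma\acts\Ind_\Gamma^HV$ is mixing. Then $V$ is a factor of an ergodic free action which is isometric orbit equivalent to infinitely many mixing free actions, pairwise not virtually isomorphic up to finite kernels.
\end{lem}

\begin{proof}
The action on $H/\Gamma$ is a factor of $\Ind_\Gamma^HV$, so it is mixing. Apply Theorem \ref{thm.construction} with $\Omega=B\times\Ind_\Gamma^HV$. The $X_i$ are free and mixing. By \eqref{eq.product}, the free action $V\times B\times\prod_j\Ind_\Gamma^HY_j$ induces the same $H$-action as they do. So it is isometric orbit equivalent to them, and in particular ergodic.
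\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.E}]
Let $\gamma_0\in\Gamma$ normalize no compact open subgroup of $H$. It has infinite order, so the shift $V=[0,1]^{\Gamma/\langle\gamma_0\rangle}$ is not mixing. By Lemma \ref{lem.V}, it suffices to prove that $\Ind\LL^2_0(V)$ is mixing.

Let $\iota(h)=|K_Hho|=[K_H:K_H\cap hK_Hh\inv]$. This function is submultiplicative, and symmetric because $H$ is unimodular. Willis's scale $\mathrm{sc}(h)$ is the minimum of $[hUh\inv:U\cap hUh\inv]$ over compact open subgroups $U$, and it satisfies $\mathrm{sc}(h^n)=\mathrm{sc}(h)^n$ for $n\geq1$ \cite{Wil}. In a unimodular group, $\mathrm{sc}(h)=1$ only if $h$ normalizes some $U$. Therefore $\iota(\gamma_0^n)\geq2^{|n|}$ for all $n\in\Z$.

When $k$ is Haar distributed in $K_H$, the vertex $c(\gamma,k)\inv o=k\inv\gamma\inv o$ is uniformly distributed on a $K_H$-orbit. So $c(\gamma,k)$ takes a given value $g$ with probability at most $1/\iota(g)$, and only if $|g|=|\gamma|$. For fixed $g,g'\in\Gamma$, it follows that
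\[m\{k\colon c(\gamma,k)\in g\langle\gamma_0\rangle g'\}\leq\iota(g)\iota(g')\sum_{n\colon|g\gamma_0^ng'|=|\gamma|}2^{-|n|}\underset{|\gamma|\to\infty}{\longrightarrow}0.\]
If $v,v'\in\LL^2_0(V)$ depend on finitely many coordinates, their coefficient is supported in finitely many sets $g\langle\gamma_0\rangle g'$. We conclude by \eqref{eq.coeff}.
\end{proof}

For free groups one can prescribe the non-mixing factor. Joseph treats finite factors in \cite[Sec.~5.2]{Jos}. Let $\F_d$, $d\geq2$, have its standard generating system, and let $\F_d^{ev}$ be the subgroup of words of even length.

\begin{thm}
An action $V$ of $\F_d$ is a factor of a free action which is isometric orbit equivalent to a mixing free action of $\F_d$ if and only if $\F_d^{ev}$ acts ergodically on $V$. In this case the conclusion of Lemma \ref{lem.V} holds.
\end{thm}

\begin{proof}
For a free action, two points are in the same $\F_d^{ev}$-orbit exactly when their distance in the graphing is finite and even. So ergodicity of $\F_d^{ev}$ is an invariant, and the condition is necessary.

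Conversely, let $G^{ev}$ be the index two subgroup of $G=\Iso(\F_d)$ which preserves the bipartition of the tree. A $G^{ev}$-invariant function on $\Ind_{\F_d}^GV$ is $K$-invariant, so it is an $\F_d^{ev}$-invariant function on $V$, hence constant. Every ergodic action of $G^{ev}$ is mixing \cite{LM,Pem}. So $\F_d^{ev}$, and hence $\F_d$, is mixing on $\Ind_{\F_d}^GV$. The group $G$ is not discrete, so Lemma \ref{lem.V} applies by Lemma \ref{lem.torsionfree}.
\end{proof}

\begin{qu}\label{qu}
Let $\Gamma$ be torsion-free, and assume that $\Gamma\acts H/\Gamma$ is mixing for some intermediate group $H\neq\Gamma$. Does mixing fail to be invariant under isometric orbit equivalence? Theorem \ref{thm.E} leaves open the case where each element of $\Gamma$ normalizes a compact open subgroup of $H$.
\end{qu}

\subsection{Concrete examples}

\begin{ex}\label{ex.dihedral}
Let $\Gamma=\langle a,b\mid a^2=b^2=1\rangle$ and $S_\Gamma=\{b,ab,ba,aba\}$. The Cayley graph is $\Z\times\{0,1\}$, where each vertex of the pair $\{n\}\times\{0,1\}$ is joined to the four vertices of the two neighboring pairs. The pairs are the left cosets of $\langle a\rangle$. The automorphisms preserving every pair form a compact open normal subgroup $O\cong(\Z/2\Z)^\Z$, so $G$ is uncountable. But $O\cap\Gamma$ is the normal core of $\langle a\rangle$, which is trivial. So Theorem \ref{thm.B}(i) applies.

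The same graph is the Cayley graph of $\Lambda=\Z\times\Z/2\Z$ for $S_\Lambda=\{\pm1\}\times\Z/2\Z$. The group $O$ has no proper open shift-invariant subgroup, so $\Res(G)=O$, and this meets $\Lambda$ non-trivially. So $\Lambda$ falls under Theorem \ref{thm.B}(ii).
\end{ex}

\begin{ex}\label{ex.kazhdan}
Let $\Gamma\leq\mathrm{PGL}_3(\mathbb F_q(\!(t)\!))$ act simply transitively on the vertices of the Bruhat--Tits building \cite{CMSZ}, with the generating system whose Cayley graph is the $1$-skeleton. The orbits of $K$ have unbounded size. So $G$ has no compact open normal subgroup, since the orbits of such a subgroup would all have the same finite size. Hence Theorem \ref{thm.B}(ii) applies. On the other hand $\Gamma$ has property (T). By an argument of Hjorth \cite{Hjo}, an orbit equivalence class then contains only countably many isomorphism classes of ergodic free actions of $\Gamma$.
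\end{ex}

\begin{ex}\label{ex.product}
Let $\Gamma=\F_d\times\Z$, $d\geq2$, with its standard generating system. It is torsion-free and $G$ is uncountable, so Theorem \ref{thm.B}(ii) applies. An edge in the direction of $\Z$ lies in $2d$ squares and any other edge lies in two. It follows that $G=\Iso(\F_d)\times\Iso(\Z)$. The subgroup $\Z\leq\Gamma$ is normal in $G$, so it acts trivially on $G/\Gamma$, and $\Gamma\acts H/\Gamma$ is mixing only for $H=\Gamma$. By Theorem \ref{thm.D}, isometric orbit equivalent mixing free actions of $\Gamma$ are measurably isomorphic.
\end{ex}

\end{document}
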